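# Justification of the log–KdV equation and formation of solitary waves in granular chains without precompression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hertzian granular chain without precompression as the exponent of the contact law tends to one. For nonnegative pulses of any size, the chain converges along subsequences, globally in the slow time, to a nonnegative solution of the logarithmic Korteweg–de Vries equation with an additional flux produced by gaps between the particles. We justify the log–KdV equation itself as long as it has a positive solution with regular tails, and we prove that it fails immediately for compactly supported pulses. Our main result is that, in this limit, every nonzero compactly supported pulse generates a leading Gaussian solitary wave. The proof uses a Lyapunov functional that is monotone without any smallness assumption.

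## 1. Introduction

A chain of identical particles with Hertzian contacts is described by the Fermi–Pasta–Ulam (FPU) lattice
$$\dot r_n=p_n-p_{n+1},\qquad \dot p_n=(r_{n-1})_+^\alpha-(r_n)_+^\alpha,\qquad n\in\mathbb Z. \tag{1.1}$$
Here $p_n$ is the velocity of a particle, $r_n$ is its overlap with the next one, $\alpha>1$, $r_\pm=\max(\pm r,0)$, and the dot refers to the lattice time $t'$. Nesterenko [18] discovered that a pulse sent into an uncompressed chain breaks up into solitary waves. Such waves exist [7, 15], but existence does not explain why they emerge from general data.

For $\alpha=1+\epsilon^2$, the variables $x=\sqrt{12}\,\epsilon(n-t')$ and $t=\sqrt3\,\epsilon^3t'$ lead formally [3, 11] to the log–KdV equation
$$v_t+v_{xxx}+g(v)_x=0,\qquad g(v):=v\log v. \tag{1.2}$$
Its solitary waves are the Gaussians
$$v(t,x)=e^{c+1/2}G(x-ct-x_0),\qquad G(x):=e^{-x^2/4}. \tag{1.3}$$
Carles and Pelinovsky [2] constructed global weak solutions, which are allowed to change sign. They obtained orbital stability of (1.3) conditionally on uniqueness and continuous dependence. Pelinovsky [19] proved that the linearized flow is dissipative in a space with a Gaussian weight.

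For smooth FPU potentials, the KdV limit is justified in [20]; see [10, 14] for recent extensions. Stability of FPU solitary waves under small perturbations is known near the sonic speed [6, 17] and in a high-energy limit [9]. Dumas and Pelinovsky [5] justified (1.2) for precompressed chains, where $v$ is bounded below by a positive constant. They named the case without precompression as the ultimate goal.

The difficulty in that case is that gaps open. A gap transmits no force, and in the slow variables it contributes a flux $\epsilon^{-2}(r_n)_-$. The formal limit is therefore the unilateral problem
$$v_t+(v_{xx}+g(v)+\mu)_x=0,\qquad v\ge0,\quad \mu\ge0,\quad \mu v=0. \tag{1.4}$$

We prove three results. First, the chain converges along subsequences to global solutions of a weak form of (1.4), which we call dissipative solutions. Second, the limit solves (1.2) whenever (1.2) has a regular positive solution, whereas the gap flux is always present for compactly supported pulses. Third, the front of every dissipative solution issued from such a pulse converges to a Gaussian wave as $t\to\infty$. No closeness to a solitary wave is assumed. We know of no earlier proof of solitary wave formation from large data for (1.1) or its log–KdV limit.

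Several tools are borrowed. Compactness comes from a lattice version of Kato's local smoothing [13], and moving weights are used as in Martel and Merle [16]. The comparison with positive solutions is a relative entropy argument in the sense of Dafermos [4]. The idea of contracting large perturbations by a weighted relative entropy with a shift comes from the work of Kang and Vasseur on viscous shocks [12]. The new ingredient is an explicit weight for which such a contraction holds around the Gaussian family. Its proof combines the logarithmic Sobolev inequality [8] with the positivity of $v$.

Section 2 states the results. Section 3 treats the continuum limit, and Section 4 collects weighted estimates. Section 5 concerns the validity of (1.2). Section 6 proves the key inequality, which Section 7 applies to the long-time dynamics. Section 8 discusses what remains open.

## 2. Main results

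We interlace velocities and overlaps by setting
$$z_{2n}=w_{2n}=p_n,\qquad z_{2n+1}=r_n,\qquad w_{2n+1}=(r_n)_+^\alpha .$$
Then (1.1) reads $\dot z_j=w_{j-1}-w_{j+1}$. Put $h=\sqrt3\,\epsilon$, $t=h^3t'/3$ and $x_j=h(j-2t')$. Let $z^\epsilon(t,\cdot)$ and $w^\epsilon(t,\cdot)$ be the step functions equal to $z_j$ and $w_j$ on $[x_j,x_{j+1})$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. The data are assumed to satisfy, for some $b>1$,
$$z^\epsilon(0)\ge0,\qquad \|z^\epsilon(0)-v_0\|\to0,\qquad \sup_\epsilon\int(1+x_+)^b\,z^\epsilon(0)^2\,dx<\infty. \tag{2.1}$$

A *test function* is a smooth $\psi(t,x)$ with $\psi_x\ge0$ such that, for some $R$, $\psi=0$ for $x\le-R$ and $\psi_x=0$ for $x\ge R$.

**Definition.** A *dissipative solution* with datum $v_0$ is a function $v\ge0$, defined for $t$ in a set $\mathcal I\subset[0,\infty)$ of full measure containing $0$, with the following properties. We have $v(0)=v_0$, $\|v(t)\|\le\|v_0\|$ and, for every $T$,
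$$\sup_{t\le T}\int(1+x_+)^bv^2+\int_0^T\!\!\int e^{-x_-}(1+x_+)^{b-1}v_x^2<\infty. \tag{2.2}$$
For all test functions and all $t_1<t_2$ in $\mathcal I$,
$$\Big[\int\psi v\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int(\psi_t+\psi_{xxx})v+\psi_xg(v), \tag{2.3}$$
$$\Big[\int\psi v^2\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\psi_t+\psi_{xxx})v^2+\psi_x\big(v^2\log v+\tfrac12v^2-3v_x^2\big). \tag{2.4}$$

Times are always taken in $\mathcal I$. By (2.3), $\mu:=\partial_t\int_x^\infty v-v_{xx}-g(v)$ is a nonnegative measure. Inequality (2.4) is the weak substitute for $\mu v=0$, and regular solutions of (1.4) satisfy it with equality.

**Theorem 1.** *Assume (2.1). Every sequence $\epsilon\to0$ has a subsequence for which there is a dissipative solution $v$ with datum $v_0$ such that, for almost every $t>0$ and every $A$,*
$$w^\epsilon(t)\to v(t)\ \text{ in }(L^1\cap L^2)(-A,\infty),\qquad z^\epsilon(t)\to v(t)\ \text{ in }L^1(-A,\infty).$$

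We call a bounded positive classical solution $\bar v\in L^\infty(0,T;L^2)$ of (1.2) *regular* if, uniformly in $t\in[0,T]$,
$$|\partial_x^k\bar v|\le\frac{C\bar v}{1+x_+}\quad(1\le k\le4),\qquad \lim_{x\to+\infty}\frac{x\bar v_x}{\bar v}=-\beta<-1. \tag{2.5}$$

**Theorem 2.**

(a) *Let $\bar v$ be a regular positive solution on $[0,T]$ or a Gaussian wave (1.3). Assume (2.1) with $v_0=\bar v(0)$, and with $b>\beta$ in the first case. Then every dissipative solution with this datum equals $\bar v$ on $[0,T]$, and the whole family $w^\epsilon$ converges to $\bar v$ in $L^2((0,T)\times(-A,\infty))$ for every $A$.*

(b) *If $v_0>0$ and $v_0-B/(1+x^2)$ is a Schwartz function for some $B>0$, then a regular positive solution with datum $v_0$ exists for some $T>0$.*

(c) *Let $0\le v_0\in L^1\cap L^2$ be nonzero and vanish on a left half-line. Then for no $T>0$ does the Cauchy problem for (1.2) have a nonnegative distributional solution in $L^\infty(0,T;L^2)$. In particular, no limit of the chain solves it.*

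The data in (b) and the data in (c) are each dense among the nonnegative functions in $L^2$. The next theorem is the main result.

**Theorem 3.** *Let $v$ be a dissipative solution whose datum satisfies $v_0\ne0$ and $\int_0^\infty e^{x^2/3}v_0^2<\infty$. For $\lambda>0$ set $\delta_\lambda:=\|e^{x_+^2/8}(v_0-\lambda G)\|$.*

(a) *Suppose that $v_0$ vanishes on a right half-line, or that $\delta_\lambda\le\frac9{10}\|v_0\|$ for some $\lambda$. Then there are $c\in\mathbb R$ and a function $\xi(t)$ with $\xi(t)/t\to c$ such that, for every $A$,*
$$\lim_{t\to\infty}\big\|v(t,\xi(t)+\cdot)-e^{c+1/2}G\big\|_{(L^1\cap L^2)(-A,\infty)}=0. \tag{2.6}$$

(b) *For every $\lambda>0$ and every $t\ge0$, $\ \inf_X\|v(t)-\lambda G(\cdot-X)\|\le5\delta_\lambda$.*

The proof also gives a statement about the lattice itself, with no subsequences.

**Corollary.** *Assume (2.1), with $v_0\neq0$ vanishing on a right half-line. There is $\lambda_0>0$ such that, for all $A,\delta>0$, there is a constant $C$ with the following property. Let $T>0$ be arbitrary and let $\epsilon$ be small enough, depending on $T$, $A$ and $\delta$. Then for all $t\in[0,T]$ outside a set of measure at most $C$,*
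$$\inf_{\lambda\ge\lambda_0,\ X\in\mathbb R}\|w^\epsilon(t,X+\cdot)-\lambda G\|_{L^1(-A,\infty)}<\delta .$$

## 3. The continuum limit of the chain

Here we prove Theorem 1. Throughout, $\epsilon$ is small.

### 3.1. Balance laws

Let $e_j=z_j^2$ for even $j$ and $e_j=\frac2{1+\alpha}(z_j)_+^{1+\alpha}$ for odd $j$, with step function $e^\epsilon$. Then $\dot e_j=2w_j(w_{j-1}-w_{j+1})$.

By (2.1), $z_j(0)\le Ch^{-1/2}$, so $e_j(0)\le2z_j(0)^2$ and $e^\epsilon(0)\to v_0^2$ in $L^1$. Conservation of $h\sum e_j$ gives, at all times,
$$(z_j)_+\le Ch^{-1/2},\qquad (z_j)_+^{\epsilon^2}\le2,\qquad |w_j|\le2|z_j|,\qquad w_j^2\le3e_j .$$
In particular, the solution is global in $\ell^2$ with the weight $(1+j_+)^b$.

Let $D$ be the forward difference quotient with step $h$, and let
$$A_h\psi=3h^{-3}\big(\psi(x+h)-\psi(x-h)-2h\psi_x\big).$$
This is an average of $\psi_{xxx}$ over $[x-h,x+h]$. Summation by parts, with $\psi$ evaluated at $(t,x_j)$, gives
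$$\frac d{dt}h\sum\psi z_j=h\sum\big[\psi_tz_j+(A_h\psi)w_j\big]+2h\sum_{j\text{ odd}}\psi_x\big[g_j+\epsilon^{-2}(z_j)_-\big], \tag{3.1}$$
$$\frac d{dt}h\sum\psi e_j=h\sum\big[\psi_te_j+(A_h\psi)w_j^2-3(D\psi)(Dw)_j^2\big]+2h\sum_{j\text{ odd}}\psi_xN_j. \tag{3.2}$$
Here, with $r=(z_j)_+$,
$$g_j=r\,\frac{r^{\epsilon^2}-1}{\epsilon^2},\qquad N_j=\frac{w_j^2-e_j}{\epsilon^2}=r^{2+\epsilon^2}\Big(\frac{r^{\epsilon^2}-1}{\epsilon^2}+\frac1{2+\epsilon^2}\Big).$$
Since $|r^{\epsilon^2}-1|\le2\epsilon^2|\log r|$,
$$|g_j|\le C(w_j^{1/2}+w_j^{3/2}),\qquad |N_j|\le C(1+w_j^3),\qquad N_j\le e_j+2w_j^3. \tag{3.3}$$
As functions of $w_j\ge0$, $g_j$ and $N_j$ converge locally uniformly to $g(w_j)$ and $w_j^2\log w_j+w_j^2/2$.

### 3.2. Uniform bounds

In (3.2) take $\psi(x)$ with $\psi'>0$, equal to $e^x$ near $-\infty$ and to $x^b$ near $+\infty$. On a block $Q$ of sites of length about one,
$$\max_Qw_j^2\le C\|w^\epsilon\|_{L^2(Q)}^2+2\|w^\epsilon\|_{L^2(Q)}\|Dw^\epsilon\|_{L^2(Q)},\qquad \|w^\epsilon\|_{L^1(Q)}\le C.$$
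The values of $\psi'$ on a block are comparable, and $\psi'\le C\psi$. Summing over blocks gives
$$4h\sum\psi'|w_j|^3\le h\sum(D\psi)(Dw)_j^2+Ch\sum\psi e_j .$$
Gronwall's inequality now yields
$$\sup_{t\le T}h\sum(1+\psi)e_j+\int_0^Th\sum\psi'(Dw)_j^2\,dt\le C_T. \tag{3.4}$$
Hence $w^\epsilon$ is bounded in $L^4_{\rm loc}$ in space-time. Since $b>1$, Hölder's inequality shows that
$$h\sum_{x_j>L}\big(e_j+|w_j|+(z_j)_+\big)\to0\quad\text{as }L\to\infty, \tag{3.5}$$
uniformly in $\epsilon$ and $t\le T$.

Next apply (3.1) to the translates of a time-independent test function. By (3.5), $h\sum\psi z_j$ is bounded above. Therefore
$$\int_0^Th\sum_{j\text{ odd},\ |x_j|\le A}\epsilon^{-2}(z_j)_-\,dt\le C_{T,A}. \tag{3.6}$$
Dropping the gap term in (3.1) and using (3.3) gives $h\sum\psi(x_j-L)z_j\ge-o(1)$ as $L\to\infty$, uniformly in $\epsilon$ and $t\le T$. So (3.5) holds for $(z_j)_-$ as well.

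### 3.3. Passage to the limit

By (3.3) and (3.6), $z^\epsilon-w^\epsilon\to0$ and $e^\epsilon-(w^\epsilon)^2\to0$ in $L^1_{\rm loc}$. For $\psi\in C_c^\infty(\mathbb R)$, (3.1) and (3.6) bound $h\sum\psi z_j$ in $W^{1,1}(0,T)$. Thus the bounded functions $t\mapsto\int\psi w^\epsilon$ form a precompact family in $L^2(0,T)$.

Together with the bound on $Dw^\epsilon$, this makes $w^\epsilon$ precompact in $L^2_{\rm loc}$, and hence in $L^3_{\rm loc}$. Let $v$ be a limit. The step functions built from the odd sites alone have the same limit, so $v\ge0$.

Along a further subsequence, the local convergences hold for almost every $t$, and (3.5) extends them to $(-A,\infty)$. The bound (3.4) and energy conservation give (2.2) and $\|v(t)\|\le\|v_0\|$.

Finally, integrate (3.1) and (3.2) in time. In (3.1), discard the nonnegative gap term. In (3.2), use weak lower semicontinuity for the term with $Dw$. The other terms converge by (3.3), and we obtain (2.3) and (2.4). ∎

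## 4. Weighted estimates

For $W\in H^1$ and $y\in L^2$, Sobolev's inequality on unit intervals gives
$$\int W^2|y|\le\|y\|\big(\|W\|^2+2\|W\|\|W'\|\big)\le\|W'\|^2+(\|y\|+\|y\|^2)\|W\|^2. \tag{4.1}$$
We also use, for $v\ge0$ and $\ell\ge0$,
$$-v\log v\le\ell v+e^{-\ell-1},\qquad -v^2\log v\le\ell v^2+e^{-\ell}. \tag{4.2}$$

We shall apply (2.3) and (2.4) to more general nondecreasing weights with $\psi(-\infty)=0$. To do so, we replace $\psi_x$ by $\chi(x/R)\psi_x$ with a cutoff $\chi\geq 0$, mollify if necessary, and let $R\to\infty$. This is legitimate when all terms are absolutely integrable, and (4.1)–(4.2) control the logarithmic ones. In particular, (2.2) allows every weight whose $x$-derivatives are $O(e^{-|x|})$.

**Lemma 4.1.** *Let $\psi>0$ and $\psi'>0$. Assume that $\kappa=\psi''/(2\psi')$ is bounded and that*
$$|\kappa'|\le C_0,\qquad \kappa^2\le\tfrac25\log(1+\psi)+C_0. \tag{4.3}$$
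*Let $\psi'(u^2+u_x^2)\in L^1$, $y\ge0$ and $Y=\int(1+\psi)y^2$. Then, with $C$ depending only on $C_0$,*
$$\int\psi'''u^2+\psi'(u^2\log y-3u_x^2)\le C(1+Y)\int\psi'u^2-\frac1{10}\int\psi'u_x^2 .$$

*Proof.* For $W=\sqrt{\psi'}\,u$, integration by parts gives
$$\int\psi'''u^2-3\psi'u_x^2=\int(\kappa^2-\kappa')W^2-3W_x^2 .$$
We have $\log y\le\sqrt{1+\psi}\,y-\frac12\log(1+\psi)$. By (4.1), the left-hand side in the lemma is at most
$$C(1+Y)\|W\|^2-2\|W_x\|^2-\frac1{10}\int W^2\log(1+\psi).$$
It remains to use $\psi'u_x^2\le2W_x^2+2\kappa^2W^2$ and (4.3). ∎

Let $K(x)=(1+e^{-x})^{-1}$, so that $|K'''|\le K'$.

**Lemma 4.2.** *Let $v$ be a dissipative solution, $y\in\mathbb R$ and $\sigma\ge0$. Then*
$$t\mapsto\int K(x-y+\sigma t)\,v\,dx+e^{-\sigma}t\quad\text{is nondecreasing}. \tag{4.4}$$
*There is $\sigma_0$, depending only on $\|v_0\|$, such that, with $K$ and $K'$ evaluated at $x-y-\sigma t$,*
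$$\Big[\int Kv^2\Big]_{t_1}^{t_2}+\frac1{10}\int_{t_1}^{t_2}\!\!\int K'v_x^2\le(\sigma_0-\sigma)\int_{t_1}^{t_2}\!\!\int K'v^2. \tag{4.5}$$

*Proof.* For (4.4), use (2.3) and $(\sigma-1)v+v\log v\ge-e^{-\sigma}$. For (4.5), use (2.4) and Lemma 4.1. ∎

**Lemma 4.3.** *If $\int_0^\infty e^{x^2/3}v_0^2<\infty$, then for every $T$*
$$\sup_{t\le T}\int_0^\infty e^{0.3x^2}v^2+\int_0^T\!\!\int_0^\infty e^{0.3x^2}v_x^2<\infty .$$

*Proof.* Take $\psi$ with $\psi'>0$, equal to $e^x$ near $-\infty$ and to $e^{x^2/3}$ near $+\infty$. For large $x$ we have $\kappa^2=\frac13\log\psi+O(1)$.

For large $L$, let $\psi_L=\psi$ on $x\le L$. Continue $\kappa_L=\psi_L''/(2\psi_L')$ to $x>L$ so that
$$|\kappa_L'|\le1,\qquad -1\le\kappa_L\le\min(\kappa,\kappa(L)+1),$$
with $\kappa_L=-1$ eventually. Then $\psi_L\le\psi$ is allowed in (2.4), and (4.3) holds uniformly in $L$.

Put $Y(t)=\int(1+\psi_L(x-\sigma t))v^2$ and $Y_0=\int(1+\psi)v_0^2$. By Lemma 4.1,
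$$Y(t)+\frac1{10}\int_0^t\!\!\int\psi_L'v_x^2\le Q(t):=Y_0+\int_0^t\big(C(1+Y)-\sigma\big)\int\psi_L'v^2 .$$
Choose $\sigma=C(2+Y_0)$. The continuous function $Q$ is nonincreasing while $Q\le Y_0+1$, so $Q\le Y_0$ for all times. Now let $L\to\infty$. ∎

## 5. Validity and failure of the log–KdV approximation

We prove Theorem 2, except for the Gaussian case of (a), which is treated in Section 7.2.

### 5.1. Comparison with a positive solution

We may lower $b$ so that $\beta<b<2\beta-1$. By (2.5), there is a weight $\psi(x)$ with
$$\psi'>0,\qquad (\psi\bar v)_x\ge0,$$
equal to $e^{\gamma x}$ near $-\infty$ for some $\gamma\ge1$, and to $Cx^b$ near $+\infty$. It is allowed in (2.4) by (2.2).

As $x\to+\infty$, $\psi\bar v=x^{b-\beta+o(1)}$. Its first three $x$-derivatives and $(\psi\bar v)_{xt}$ are $O(x^{b-\beta-1+o(1)})$. Since $b-2\beta<-1$, the function $x^{b-\beta+o(1)}v$ is integrable at $+\infty$. Hence $\psi\bar v$ is allowed in (2.3).

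Let $u=v-\bar v$. Add (2.4) to the corresponding equality for $\bar v$, and subtract twice (2.3) with the weight $\psi\bar v$. The result is
$$\int\psi u^2(t)\le\int_0^t\!\!\int\psi'''u^2-3\psi'u_x^2+2\psi'R_1-2\psi\bar v_xR_2, \tag{5.1}$$
where
$$R_1=\int_{\bar v}^v(y-\bar v)g'(y)\,dy,\qquad R_2=v\log(v/\bar v)-u.$$
To obtain (5.1), we integrated by parts and used
$$(\psi\bar v)_t+(\psi\bar v)_{xxx}=\psi'''\bar v+3(\psi'\bar v_x)_x-\psi g'(\bar v)\bar v_x,\qquad g(v)-g'(\bar v)v=R_2-\bar v,$$
$$2R_1=v^2\log v+\tfrac12v^2+\bar v^2\log\bar v-\tfrac12\bar v^2-2\bar vg(v).$$

Now $2R_1\le u^2(1+\log(v+\bar v))$ and $0\le R_2\le u^2/\bar v$. Since $-\psi\bar v_x\le\psi'\bar v$, the last term in (5.1) is at most $2\psi'u^2$. Lemma 4.1 with $y=v+\bar v$ gives
$$\int\psi u^2(t)\le C\int_0^t\!\!\int\psi u^2,$$
so $u=0$. Convergence of the whole family follows from Theorem 1. ∎

### 5.2. Existence of regular positive solutions

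Let $\langle x\rangle=(1+x^2)^{1/2}$, $v_*=B\langle x\rangle^{-2}$ and $0<\delta<1$. By Kato's theory for smooth nonlinearities [13], (1.2) has a solution with datum $\delta+v_0$ and $v-\delta\in C_tH^\infty$. It continues while $v\ge\delta/2$ and $v-\delta$ stays bounded in $H^2$.

Write $v=\delta+v_*+y$ and $q=y_x$. With $N=104$, set
$$Y=\|\langle x\rangle^{13/4}q\|^2+\|\partial_x^{N+1}v\|^2 .$$
For fixed $\delta$, $Y$ is finite: the weighted estimate below applies with the bounded weights $\langle x\rangle/(1+\langle x\rangle/L)$, uniformly in $L$. We derive bounds independent of $\delta$ on the time interval where $Y\le Y(0)+1$ and $v\ge(\delta+v_0)/2$.

The numbers $a_k=\|\langle x\rangle^{\frac{13}4(1-k/N)}\partial^kq\|$ satisfy $a_k^2\le a_{k-1}(a_{k+1}+Ca_k)$, by integration by parts. They are therefore bounded for $0\le k\le N$. Sobolev's inequality gives
$$|\partial^ky|\le C\langle x\rangle^{-\frac{13}4(1-k/N)}\quad(1\le k\le N).$$
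In particular,
$$|\partial^ky|\le C\langle x\rangle^{-25/8}\quad(1\le k\le4),\qquad |y|\le C\langle x\rangle^{-17/8}. \tag{5.2}$$
The same $L^2$ and pointwise bounds hold for the derivatives of $v$, with $9/4$ in place of $13/4$.

The difference $\partial^{N+2}g(v)-g'(v)\partial^{N+2}v$ is a combination of terms $v^{1-n}\partial^{k_1}v\cdots\partial^{k_n}v$ with $n\ge2$, $k_i\ge1$ and $\sum k_i=N+2$. Estimate the highest derivative in $L^2$ and the others pointwise. The total decay exponent is $\frac94(n-1-\frac1N)\ge2(n-1)$, which compensates $v^{1-n}$. Since $v_x/v$ is bounded, we get $\frac d{dt}\|\partial^{N+1}v\|^2\le C$.

Next,
$$q_t+q_{xxx}+g'(v)q_x=-v_*''''-g'(v)v_*''-v_x^2/v=O\big(\langle x\rangle^{-4}\log(2+|x|)\big).$$
Multiplication by $\langle x\rangle^{13/2}q$ gives $\frac d{dt}a_0^2\le C(1+a_0^2+a_1^2)$. Finally, $|v_t|\le C\langle x\rangle^{-3}\log(2+|x|)\le Cv_0$.

Both assumptions thus persist for a time independent of $\delta$. By the Arzelà–Ascoli theorem, a limit $\bar v$ exists as $\delta\to0$. By (5.2), it satisfies (2.5) with $\beta=2$. ∎

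### 5.3. Failure for pulses vanishing on the left

Suppose that a solution as in (c) exists, and translate so that $v_0=0$ for $x<0$. We may take $v$ weakly continuous in time.

Since $v+|g(v)|\le C(v^{1/2}+v^2)$, the errors produced by a cutoff $\chi(x/L)$ vanish as $L\to\infty$. Hence $\int v(t)=\int v_0$, and we may test the equation with
$$\psi=\Gamma(\ell),\qquad \Gamma(\ell)=\frac{e^\ell}{1+\delta e^\ell},\qquad \ell=k(t)(Y(t)-x),\qquad k(t)=\frac{k_0}{1+2k_0t},$$
where $Y(0)=0$. Note that $|\Gamma'''|\le\Gamma'\le e^\ell$ and $\ell_t=-2k\ell+kY'$. Using $-g(v)\le2\ell_+v+e^{-2\ell_+}$ and $2\ell_-e^\ell\le1$, we obtain
$$\int\psi v(t)\le\Big(1+\int_0^tk\Big)\int v_0+2t+\int_0^t\!\!\int\big(kY'\Gamma'-k^3\Gamma'''\big)v .$$

First choose $Y'=-k^2$. The last term is then nonpositive, and letting $\delta\to0$ shows that $\int e^{-k(t)x}v(t)$ is bounded on $[0,T]$.

Next choose $Y'=k^2$. The last term now tends to zero with $\delta$, by dominated convergence. At $t_0=1/(2k_0)$ we have $k=k_0/2$ and $Y=k_0/4$. Thus
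$$\int e^{\frac{k_0}2(\frac{k_0}4-x)}v(t_0,x)\,dx\le2\int v_0+2t_0 .$$
As $k_0\to\infty$, this forces $v(t_0)\to0$ in $L^1_{\rm loc}$. That contradicts $v(t_0)\rightharpoonup v_0\ne0$. ∎

## 6. A nonlinear inequality around the Gaussian

### 6.1. The weights

Let $J=[-2.8,\,0.7]$ and $s=(x+2.8)/3.5$. Define
$$\eta(x)=0\ \ (x\le-2.8),\qquad \eta(x)=0.7s^5\ \ (x\in J),\qquad \eta(x)=x\ \ (x\ge0.7).$$
This function is convex and $C^1$, with $\eta\ge x_+$ and $\eta'=s^4$ on $J$. Define $\phi$ by
$$\phi'=\eta/G,\qquad \phi=2/G\ \text{ for }x\ge0.7 .$$
It equals a constant $\phi_0$ for $x\le-2.8$. Set
$$\zeta=\phi G,\quad \omega=\phi G^2,\quad a=\eta G,\quad \rho=2\zeta'G,\quad P=(G\eta')'+\tfrac12a .$$
Then $\zeta'=\eta-x\zeta/2$ and $\rho-a=\omega'$, and $P$ vanishes outside $J$. Hence
$$\int\rho=\int a=2\int P. \tag{6.1}$$

For $x\le0.7$ we have $2-\zeta(x)=G(x)\int_x^{0.7}(\eta(y)-y)/G(y)\,dy\ge0$. On $[0,0.7]$, the function $\eta(y)-y$ decreases and has integral less than $0.0563$, and $1/G\le1.131$. On $[-2.8,0]$ we have $1/G\le1+0.78x^2$, whence $\int_{-2.8}^0\eta/G<0.131$. Consequently,
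$$\zeta\ge1.68+0.32s\ \text{ on }[0,0.7],\qquad 1.8<\phi_0\le\phi\le2/G. \tag{6.2}$$
It follows that $\rho>0$ on $(-\infty,0.7)$, that $\rho=0$ beyond, and that
$$\omega\le2G\ \text{ on }\mathbb R,\qquad \omega\le2G^2\ \text{ and }\ \rho\ge(|x|+\eta)\omega\ \text{ for }x\le0. \tag{6.3}$$

Let $H(y)=y\log y-y+1$. For $F\ge0$, put $f=F-1$ and
$$\mathcal R(F)=\int-3aF'^2+\tfrac12aH(F^2)-\rho H(F)+Pf^2,\qquad \mathcal D(F)=\int_{0.7}^\infty aF'^2+\int\rho H(F).$$

**Proposition 6.1.** *Let $0\le F\in H^1_{\rm loc}$ satisfy $\int aF'^2+\int\rho H(F)<\infty$ and*
$$\int\omega F=\int\omega,\qquad \int aF^2=\int\rho F. \tag{6.4}$$
*Then $\mathcal R(F)\le-\frac1{100}\mathcal D(F)$.*

The proof takes two lemmas. All numbers in them come from values of elementary functions and of the standard normal distribution function $\Phi$.

### 6.2. The entropy term

**Lemma 6.2.** *Under the second condition in (6.4),*
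$$\frac12\int aH(F^2)\le\int_JaF'^2+2\int_{0.7}^\infty aF'^2+\frac12\int\rho H(F).$$

*Proof.* Let $m_a=\int a$, so that $m_a\le\frac{49}{120}+2G(0.7)<2.18$. Let $U(x)=m_a^{-1}\int_{-\infty}^xa$. The map $S=\Phi^{-1}\circ U$ sends $a\,dx/m_a$ to the standard Gaussian measure $\gamma$.

Gross's inequality [8] states that $\int k^2\log(k^2/\!\int k^2d\gamma)\,d\gamma\le2\int k'^2d\gamma$. With $\bar F=m_a^{-1}\int aF^2$, it gives
$$\frac12\int aH(F^2)\le\int\frac{aF'^2}{S'^2}+\frac12m_aH(\bar F).$$
By (6.1) and (6.4), $\bar F$ is also the mean of $F$ with respect to $\rho$. Jensen's inequality gives $m_aH(\bar F)\le\int\rho H(F)$. It remains to show that $S'^2\ge\frac12$ everywhere and $S'\ge1$ on $J$.

We compare isoperimetric profiles, in the spirit of [1]. Write $S'=I_a(U)/I(U)$, where $I_a(U(x))=a(x)/m_a$ and $I=\Phi'\circ\Phi^{-1}$. Both profiles vanish at $0$ and $1$, and
$$II''=-1,\qquad I_aI_a''=(\log a)''.$$
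Suppose that $(\log a)''\le-\nu^2$ on an interval and $I_a\ge\nu I$ at its endpoints. Then $I_a\ge\nu I$ throughout, because $I_a-\nu I$ is concave wherever it is negative. Since $(\log a)''\le-\frac12$, we obtain $S'^2\ge\frac12$.

The tangent of slope one gives $I(U)\le U+0.0834$. At $x=0.35$ and at $x=0.7$,
$$a(x)-\int_{-\infty}^xa\ge a(x)-\tfrac{49}{120}s^6>0.183>0.0834\,m_a .$$
As $I_a(U)-U$ is concave, $I_a\ge I$ for $0.35\le x\le0.7$. For $x\le0.35$,
$$(\log a)''=-\tfrac12-5(x+2.8)^{-2}\le-1,$$
and the comparison applies with $\nu=1$. ∎

### 6.3. The potential term

**Lemma 6.3.** *Under the first condition in (6.4),*
$$\int Pf^2\le2\int_Jaf'^2+0.97\int_{0.7}^\infty af'^2+0.49\int\rho H(F).$$

*Proof.* Set
$$M(x)=\int_{-\infty}^x\omega f=-\int_x^\infty\omega f,\qquad W=\sqrt\eta\,f,\qquad \Sigma=\frac34\sqrt\eta\,\zeta-\frac12\Big(\eta+\frac{\eta'^2}\eta\Big).$$
A subscript $1$ denotes the value at $x=0.7$. Integration by parts gives
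$$\int Pf^2-2\int_Jaf'^2=G_1f_1^2+\int_J\Big(\frac34WM'-2GW'^2-\Sigma Gf^2\Big).$$
Integrate $WM'$ by parts and use $-\frac34W'M-2GW'^2\le\frac9{128}M^2/G$. This gives
$$\int Pf^2-2\int_Jaf'^2\le G_1f_1^2+\frac34\sqrt{0.7}\,f_1M_1+\int_J\Big(\frac9{128}\frac{M^2}G-\Sigma Gf^2\Big). \tag{6.5}$$

*Step 1: lower bounds for $\Sigma$.* On $[-2.8,0]$ we have $\zeta\ge1.8G$. So $\Sigma\ge0$ there, provided
$$\frac{\sqrt{0.7}}2\,\frac{\sqrt s}G\Big(s^2+\frac{100}{49}\Big)\le1.35 .$$
The only interior local maximum of $\sqrt s/G$ is at $|x|=1.4+\sqrt{0.96}$. Hence $\sqrt s/G\le1.43$ for $s\le0.4$, and $\sqrt s/G\le1.04$ for $0.4\le s\le0.8$. The left-hand side is at most $1.32$ and $1.17$ respectively, as required.

On $[0,0.7]$, (6.2) gives
$$\Sigma\ge\tfrac34\sqrt{0.7}\,s^{5/2}(1.68+0.32s)-0.35s^5-\tfrac57s^3 .$$
The right-hand side is concave for $s\in[0.8,1]$ and exceeds $0.19$ at both endpoints. Since $M'=\zeta Gf$ and $\zeta\le2$,
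$$\Sigma Gf^2\ge0.0475\,M'^2/G\quad\text{on }[0,0.7].$$

*Step 2: the right half-line.* The function $n(x)=0.058\tan(1.25x)$ satisfies $n'\ge\frac9{128}+n^2/0.0475$ on $[0,0.7]$, and $n_1/G_1<0.08$. As $1/G$ increases there,
$$\Big(\frac{nM^2}G\Big)'\ge\frac1G\Big(\frac9{128}M^2-0.0475\,M'^2\Big).$$
So $[0,0.7]$ contributes at most $0.08M_1^2$ to the integral in (6.5).

Let $\Omega(x)=2\int_x^\infty G$, so that $\Omega_1=2.2000\ldots$, and put
$$q=M_1+\Omega_1f_1=-\int_{0.7}^\infty\Omega f'.$$
Since $G_1=0.8847\ldots$,
$$G_1f_1^2+\tfrac34\sqrt{0.7}\,f_1M_1+0.08M_1^2\le-0.108f_1^2+0.276|f_1q|+0.08q^2\le0.26q^2 .$$
By the Cauchy–Schwarz inequality,
$$q^2\le\int_{0.7}^\infty\frac{\Omega^2}{xG}\ \int_{0.7}^\infty af'^2 .$$
The function $\Omega^2/(xG)$ is convex, being the product of the positive, decreasing, convex functions $\Omega/G$, $\Omega$ and $1/x$. Its values at $0.7,\,1,\,1.5,\,2,\,3$ are less than $7.82,\,3.72,\,1.23,\,0.43,\,0.05$. Its integral over $(3,\infty)$ is less than $0.05$, because $\Omega\le4G/x$. The trapezoidal rule therefore bounds its integral over $(0.7,\infty)$ by $3.7$. Hence
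$$0.26q^2\le0.97\int_{0.7}^\infty af'^2 .$$

*Step 3: the left half-line.* This step uses $F\ge0$. For $x\le0$ put
$$m_*=\sqrt{2\pi}+2\sqrt\pi<6.052,\qquad u(x)=2(\sqrt2-1)\Phi(x).$$
By (6.3) and $f\ge-1$,
$$\int_{-\infty}^x\omega\le m_*u,\qquad M(x)\le\int_x^\infty\omega\le m_*(1-u).$$
Apply Jensen's inequality, padding $\omega$ to mass $m_*u$ with the value $F=1$. Since $H(1+y)/y^2$ decreases in $y$,
$$\int_{-\infty}^x\omega H(F)\ge m_*u\,H\Big(1+\frac M{m_*u}\Big)\ge\frac{\Lambda(u)}{m_*}M^2,\qquad \Lambda(u):=\frac{u-1-\log u}{(1-u)^2}. \tag{6.6}$$

The function $\Lambda$ is decreasing. On each interval below, bound $\Lambda(u)$ by its value at the right endpoint. Bound the mean of the convex decreasing function $1/G$, taken from any point up to that endpoint, by the average of its two endpoint values.

| range of $-x$ | [0, 0.5] | [0.5, 1] | [1, 1.5] | [1.5, 2] | [2, 2.5] | [2.5, 2.8] |
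|---|---|---|---|---|---|---|
| $\Lambda(u)\ge$ | 0.861 | 1.118 | 1.538 | 2.184 | 3.106 | 4.319 |
| mean of $1/G\le$ | 1.033 | 1.175 | 1.520 | 2.237 | 3.745 | 5.936 |
| quotient $\le$ | 1.20 | 1.06 | 1.00 | 1.03 | 1.21 | 1.38 |

Thus $\int_x^0dy/(G\Lambda(u))$ is at most $1.15|x|$ on $[-2.8,-1]$, and at most $1.15|x|+0.025$ on $[-1,0]$. As $\eta(-1)>0.025$, it is at most $1.15(|x|+\eta)$ throughout. By (6.6), Fubini's theorem and (6.3),
$$\frac9{128}\int_{-2.8}^0\frac{M^2}G\le\frac9{128}\cdot6.052\cdot1.15\int\rho H(F)\le0.49\int\rho H(F).$$
Inserting the three steps into (6.5) proves the lemma. ∎

Adding Lemmas 6.2 and 6.3 gives
$$\mathcal R(F)\le-0.03\int_{0.7}^\infty aF'^2-0.01\int\rho H(F),$$
which proves Proposition 6.1.

## 7. Formation and stability of the Gaussian wave

Let $v$ be as in Theorem 3.

### 7.1. The Lyapunov functional

Put $\theta=\phi-\phi_0$ and $m=\int\omega$. A subscript $X$ denotes translation, so $G_X=G(\cdot-X)$. Define
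$$Z=\int\zeta_Xv,\qquad \Theta=\int\theta_Xv^2,\qquad \mathcal C(X,t)=\frac{Z^2}m-\Theta,\qquad \mathcal C_*(t)=\sup_X\mathcal C(X,t).$$
By Lemma 4.3, $\mathcal C$ is finite and $C^1$ in $X$. Expanding the square gives
$$\min_\lambda\int\phi_X(v-\lambda G_X)^2=\phi_0\|v\|^2-\mathcal C(X,t), \tag{7.1}$$
with the minimum at $\lambda=Z/m$. In particular, $\mathcal C_*\le\phi_0\|v_0\|^2$.

Each hypothesis in Theorem 3(a) implies $\mathcal C_*(0)>0$. If $v_0$ vanishes on a right half-line, then $\Theta=0<Z$ for large $X$. In the other case, (7.1) and (6.2) give $\mathcal C(0,0)\ge1.8\|v_0\|^2-2\delta_\lambda^2>0$.

**Lemma 7.1.** *Let $\delta>0$. If $\mathcal C(X,t)\ge\delta$, then $C^{-1}\le Z\le C$ and $\Theta\le C$, with $C=C(\delta,\|v_0\|)$. If this hypothesis holds at $(X_1,t_1)$ and $(X_2,t_2)$, with $0\le t_2-t_1\le T$, then $|X_2-X_1|\le C(\delta,T,\|v_0\|)$.*

*Proof.* We have $Z\le\phi_0\int G_Xv+(m_1\Theta)^{1/2}$, where $m_1=\int\theta G^2<m$. Hence
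$$\mathcal C+c_1\Theta\le C\Big(\int G_Xv\Big)^2$$
for some $c_1>0$. This gives the first claim and bounds $\int G_Xv$ from below. By the Cauchy–Schwarz inequality, there is $c_2>0$ such that, for $k=1,2$ and all $A$,
$$\int K_Xv^k\ge c_2,\qquad \int K_{X+A}v^k\le e^{-A}\int e^{x-X}v^k\le Ce^{-A}. \tag{7.2}$$

Take $\sigma\ge\sigma_0$ with $Te^{-\sigma}\le c_2/2$. Lemma 4.2 gives
$$\int K_{X_1-\sigma T}\,v(t_2)\ge c_2/2,\qquad \int K_{X_2-\sigma T}\,v^2(t_1)\ge c_2 .$$
The upper bounds in (7.2) then control $X_1-X_2$ and $X_2-X_1$ respectively. ∎

**Proposition 7.2.** *If $\mathcal C_*(0)>0$, then $\mathcal C_*$ is nondecreasing and the supremum defining it is attained. At any maximizer $X(t)$, write $v(t,X(t)+\cdot)=\lambda GF$ with $\lambda=Z/m$. Then $F$ satisfies (6.4), and*
$$\mathcal C_*'(t)\ge\frac{\lambda^2}{100}\mathcal D(F)\quad\text{for almost every }t. \tag{7.3}$$

*Proof.* By Lemma 4.3 and (4.1)–(4.2), we may use $\zeta_X$ in (2.3) and $\theta_X$ in (2.4). Let $\mathsf z(X,t)$ and $\mathsf q(X,t)$ be the spatial integrals on their right-hand sides.

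In time, $Z\ge0$ is the sum of a primitive of $\mathsf z$ and a nondecreasing function. Therefore
$$\mathcal C(X,t_2)-\mathcal C(X,t_1)\ge\int_{t_1}^{t_2}\mathsf r(X,t)\,dt,\qquad \mathsf r:=2\lambda\mathsf z-\mathsf q. \tag{7.4}$$
For almost every $t$, $\mathsf r$ is continuous in $X$. For $X$ in a compact set, it has a majorant in $L^1(0,T)$.

We compute $\mathsf r$. Substitute $v(X+\cdot)=\lambda GF$ and put $c=\log\lambda-\frac12$. We use $\int\phi'((GF)')^2=\int aF'^2-(\phi'G')'GF^2$ and the identities
$$\phi'''G^2+3(\phi'G')'G+a\log G=P-\tfrac32a,\qquad 2\zeta'''G+\rho\log G=2P-\tfrac32\rho .$$
They follow from $\phi'=\eta/G$, $\zeta'=\eta-x\zeta/2$ and $P=G(\eta''-\frac x2\eta'+\frac12\eta)$. We obtain
$$\mathsf q=\lambda^2\int-3aF'^2+aF^2\big(\log F+c-\tfrac12\big)+PF^2,$$
$$2\lambda\mathsf z=\lambda^2\int\rho F(\log F+c-1)+2PF .$$
By (6.1),
$$\mathsf r=-\lambda^2\mathcal R(F)-c\,\partial_X\mathcal C,\qquad \partial_X\mathcal C=\lambda^2\Big(\int aF^2-\int\rho F\Big).$$
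The choice of $\lambda$ is the first condition in (6.4), and $\partial_X\mathcal C=0$ is the second. At a maximizer, Proposition 6.1 thus gives $\mathsf r\ge\lambda^2\mathcal D(F)/100$.

Fix $T$ and $\delta=\mathcal C_*(0)/2$. By Lemma 7.1, all $X$ with $\mathcal C(X,t)\ge\delta$ for some $t\le T$ lie in one compact interval $B$. By (7.4), the function
$$\tilde{\mathcal C}(t)=\max\big(\delta,\max_B\mathcal C(\cdot,t)\big)$$
becomes nondecreasing after adding $\int_0^t\max_B|\mathsf r|$. So it has bounded variation, and the singular part of its derivative is nonnegative.

Let $t$ be a point where $\tilde{\mathcal C}$ is differentiable and which is a Lebesgue point of $\mathsf r$ as a $C(B)$-valued function. If $\tilde{\mathcal C}(t)=\delta$, then $\tilde{\mathcal C}'(t)=0$. Otherwise, (7.4) with $X$ fixed at a maximizer gives $\tilde{\mathcal C}'(t)\ge\mathsf r(X,t)\ge0$. Hence $\tilde{\mathcal C}$ is nondecreasing, equals $\mathcal C_*$, and satisfies (7.3). ∎

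### 7.2. Stability

Fix $\lambda>0$ and let $d^2=2\delta_\lambda^2/\phi_0$, so that $\delta_\lambda\le d\le\frac54\delta_\lambda$. If $d\ge\|v_0\|$, then $\|v(t)-\lambda G\|\le3d$.

Otherwise, Proposition 7.2 gives
$$\mathcal C_*(t)\ge\mathcal C(0,0)\ge\phi_0(\|v_0\|^2-d^2)>0.$$
By (7.1), $\|v(t)\|\ge\|v_0\|-d$, and $\|v(t)-\lambda'G_X\|\le d$ for some $\lambda'>0$ and some $X$. Hence $|\lambda'-\lambda|\,\|G\|\le3d$ and $\|v(t)-\lambda G_X\|\le4d$. This proves Theorem 3(b).

**Lemma 7.3.** *If $V=\lambda G(x-Y(t))$, with constant $\lambda>0$, satisfies (2.3) and (2.4), then $Y(t)-ct$ is constant, where $c=\log\lambda-\frac12$.*

*Proof.* Use a nonzero test function of the form $\psi(x-ct)$. Both right-hand sides vanish, because $V_{xx}+g(V)=cV$. So $\int\psi V$ is nondecreasing and $\int\psi V^2$ is nonincreasing. Both are strictly increasing functions of $Y-ct$. ∎

Theorem 3(b) with $\delta_\lambda=0$, together with Lemma 7.3, proves the Gaussian case of Theorem 2(a).

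### 7.3. Convergence

**Lemma 7.4.** *If $F_n\ge0$ satisfy (6.4) and $\mathcal D(F_n)\to0$, then $F_n\to1$ in $L^2(a\,dx)$ and in $L^1(\omega\,dx)$.*

*Proof.* Since $|F-1|\le\delta+C_\delta H(F)$ for every $\delta>0$, we have $F_n\to1$ in $L^1(\rho\,dx)$. By (6.4) and (6.1), $\int aF_n^2\to\int a$. These two facts give $F_n\to1$ in $L^1(\omega\,dx)$ on $(-\infty,0.7)$.

On $(0.7,\infty)$, every subsequence has a further subsequence converging to a constant, locally uniformly and hence, by the bound in $L^2(a\,dx)$, in $L^1(\omega\,dx)$. The first condition in (6.4) forces this constant to be $1$. Thus $F_n\to1$ weakly in $L^2(a\,dx)$, and the norms converge. ∎

*Proof of Theorem 3(a).* The bounded nondecreasing function $\mathcal C_*$ has a limit $\mathcal C_\infty>0$, and $\mathcal C_*'\in L^1(0,\infty)$. Define $\lambda_\infty>0$ and $c$ by
$$\mathcal C_\infty=\phi_0\lambda_\infty^2\|G\|^2,\qquad \lambda_\infty=e^{c+1/2}.$$
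Consider times tending to infinity at which (7.3) holds and $\mathcal C_*'\to0$. Along them, $F\to1$ as in Lemma 7.4, because $\lambda$ is bounded below. Since $\theta G^2\le Ca$ and $\mathcal C_*=\lambda^2(m-\int\theta G^2F^2)$, we also have $\lambda\to\lambda_\infty$.

To treat all times, let $t_n\to\infty$ be arbitrary. For $|\tau|\le2$ set
$$v_n(\tau,x)=v(t_n+\tau,X(t_n)+x),\qquad Y_n(\tau)=X(t_n+\tau)-X(t_n).$$
By Lemma 7.1 and (7.2), the $Y_n$ are bounded, and the right tails of $v_n$ are uniformly small in $L^1\cap L^2$.

Pass to a subsequence with $\mathcal C_*'(t_n+\tau)\to0$ for almost every $\tau$. For these $\tau$,
$$v_n(\tau)-\lambda_\infty G_{Y_n(\tau)}\to0\quad\text{in }L^1(-A,\infty)\text{ for all }A .$$
By (4.4) and Helly's theorem, we may assume that $\int Kv_n(\tau)$ converges. Then $Y_n(\tau)\to Y(\tau)$ for almost every $\tau$. Put $V(\tau)=\lambda_\infty G_{Y(\tau)}$.

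By (4.5), $v_n$ is bounded in $L^2_\tau H^1_{\rm loc}$, and hence in $L^4_{\rm loc}$. So $v_n\to V$ in $L^3_{\rm loc}$. Along a further subsequence, $v_n(\tau)\to V(\tau)$ in $L^2(-A,\infty)$ for almost every $\tau$. Thus $V$ inherits (2.3) and (2.4), and Lemma 7.3 gives $Y(\tau)=Y_0+c\tau$.

Now let $\tau_n\to\tau\in(-2,2)$ be arbitrary. For a test function $\psi(x)$, (2.3) shows that $\int\psi v_n+C_\psi\tau$ is nondecreasing. By (4.5), $\int Kv_n^2-C\tau$ is nonincreasing. Comparing with times of convergence on either side of $\tau$, we get
$$\int\psi v_n(\tau_n)\to\int\psi V(\tau),\qquad \int Kv_n(\tau_n)^2\to\int KV(\tau)^2 .$$
Every function in $C_c^\infty$ is a difference of test functions. Hence $v_n(\tau_n)\to V(\tau)$ in $L^2(K\,dx)$, and so in $(L^1\cap L^2)(-A,\infty)$.

For large $t$, choose $\xi(t)$ with $\int_{\xi(t)}^\infty v(t)=\lambda_\infty\sqrt\pi$. The convergence just proved gives
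$$\xi(t_n+\tau_n)-X(t_n)\to Y_0+c\tau .$$
Since $t_n$ was arbitrary, (2.6) follows. We also obtain $\xi(t+\tau)-\xi(t)\to c\tau$ uniformly for $|\tau|\le1$, so $\xi(t)/t\to c$. ∎

*Proof of the Corollary.* By Lemma 7.1, $\lambda_0\le\lambda(t)\le C$, with constants depending only on $v_0$. By (7.3) and Lemma 7.4, there is $\delta'=\delta'(v_0,A,\delta)>0$ such that, for almost every $t$,
$$\mathcal C_*'(t)\le\delta'\quad\Longrightarrow\quad\|v(t,X(t)+\cdot)-\lambda(t)G\|_{L^1(-A,\infty)}<\delta .$$
The remaining times have measure at most $2\|v_0\|^2/\delta'$, for every dissipative solution with datum $v_0$.

By Theorem 1 and Fatou's lemma, the measure of the exceptional set for $w^\epsilon$ in $[0,T]$ has upper limit at most $2\|v_0\|^2/\delta'$ as $\epsilon\to0$. Take $C=1+2\|v_0\|^2/\delta'$. ∎

## 8. Discussion

Without precompression, the log–KdV equation describes the chain while its solution stays positive and regular, but it omits a flux that is present for every compactly supported pulse. This flux does not prevent the formation of solitary waves. It has a sign, and the weight in Section 6 is built so that both $\phi$ and $\phi G$ are nondecreasing. Gaps can then only increase $\mathcal C_*$. For this reason, Theorem 3 needs neither uniqueness nor the Hamiltonian of (1.2).

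The proof also bounds the amplitude of the emerging wave from below:
$$\lambda_\infty^2\ge\frac{\mathcal C_*(0)}{\phi_0\sqrt{2\pi}}.$$
The convergence (2.6) is local to the front of the solution. It is therefore compatible with the purely discrete spectrum of the linearized equation in unweighted $L^2$ found in [2].

Several questions remain open. Outside the cases of Theorem 2(a), we have proved neither uniqueness of dissipative solutions nor the pointwise relation $\mu v=0$, and our convergence results give no rate in $\epsilon$. Theorem 3 identifies the leading wave and shows that nothing travels ahead of it, but it does not resolve the train behind it. Finally, the limit $\epsilon\to0$ is taken before $t\to\infty$. The formation of a solitary wave from arbitrary pulses at a fixed exponent, such as $\alpha=3/2$, is not settled here.
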